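\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}

\title[The Lyapunov spectrum of non-Markov maps]{Multifractal analysis of the Lyapunov exponent for non-Markov maps with infinitely many branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Lyapunov spectrum of strongly transitive interval maps with countably many $C^1$ branches, which need not be full, Markov or expanding. The answer depends on an exponent $s$ that measures the abundance of branches with small image. If $s=0$, the Hausdorff and packing dimensions of the level sets at positive finite exponents are given by the Legendre transform of the pressure. This extends Iommi's theorem to non-Markov maps, among them the generalised backward continued fraction maps and Nakada's maps. If $s>0$, we prove an upper bound and show that it is attained. The formula can fail for every positive value of $s$, and on a compact interval the spectrum can then be any upper semicontinuous function bounded between a positive constant and one.
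\end{abstract}

\maketitle

\section{Introduction}
A chaotic interval map pulls nearby orbits apart at a speed that depends on the orbit. Multifractal analysis sorts the points according to this speed and measures the resulting sets.

Let $T$ be a piecewise $C^1$ interval map with repeller $\Lambda$. For $x\in\Lambda$, let $\underline\lambda(x)$ and $\overline\lambda(x)$ be the lower and upper limits of $\frac1k\log|(T^k)'(x)|$. When they agree, their value is the \emph{Lyapunov exponent} of $x$. The level sets and the irregular set are
\[
J(\alpha)=\{x\in\Lambda:\underline\lambda(x)=\overline\lambda(x)=\alpha\},\qquad
J'=\{x\in\Lambda:\underline\lambda(x)<\overline\lambda(x)\},
\]
and the \emph{Lyapunov spectrum} is $L(\alpha)=\dim_HJ(\alpha)$. We write $\dim_H$ and $\dim_P$ for Hausdorff and packing dimension, and give the empty set dimension zero.

Weiss \cite{w} described $L$ for conformal expanding maps. Parabolic maps with finitely many branches were treated in \cite{pw,na,gr}, and the Gauss map in \cite{pw,ks}. Iommi \cite{io} allowed a parabolic point and infinitely many branches at the same time. For maps with full $C^{1+\eps}$ branches, polynomially growing derivative and tempered distortion, he showed that $L(\alpha)$ equals
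\begin{equation}\label{F}
F(\alpha):=\frac1\alpha\inf_{t\in\mathbb R}\big(P(t)+t\alpha\big),
\end{equation}
where $P(t)$ is the pressure of $-t\log|T'|$. Other classes of maps with full branches were studied in \cite{ij,fjlr,ar}. Jaerisch and Takahasi \cite{jt} obtained variational formulas for finitely irreducible Markov maps with finitely many neutral points. For expanding Markov maps with general transitions, Iommi, Jordan and Todd \cite{ijt} and Rush \cite{ru} described the recurrent part of the level sets. All these results need a Markov partition. Without one, the spectrum was found by Hofbauer \cite{h2} (see also Jordan and Rams \cite{jr}), but only for finitely many branches.

Here we treat maps with infinitely many branches and no Markov partition. The branches are only $C^1$, their derivatives need not grow polynomially, and neutral or contracting regions are allowed. We attach to such a map an exponent of convergence $s\ge0$ of its branches with small image. With $a=\inf\log|T'|$, we prove that for every finite $\alpha>0$ with $\alpha\ge a$,
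\[
F(\alpha)\le\dim_HJ(\alpha)\le\dim_PJ(\alpha)\le\max\Big\{F(\alpha),\ s\Big(1-\frac a\alpha\Big)\Big\}.
\]
So Iommi's formula holds, for both dimensions, whenever $s=0$. In that case we also compute the Hausdorff dimension of $J(\infty)$ and of the set of irregular points with positive upper exponent.

One would like the formula to hold with no condition on the images. We show that this is false: for every $s>0$ there are maps for which the upper bound is attained, and exceeds $F$, on a whole interval. An essentially arbitrary upper semicontinuous function below the bound can occur too. A transitive map whose spectrum jumps at an endpoint was found earlier in \cite{ijt}.

The difficulty is that the image of a cylinder may stay small for a long time, or for ever, so that it cannot be used in a horseshoe. With finitely many branches such cylinders carry little entropy, as Hofbauer \cite{h1} showed. With infinitely many they may carry a great deal. We prove a weighted form of Hofbauer's estimate, which bounds this entropy by $s$ times the expansion produced by the large digits. We then cut each itinerary at the last moment at which its image was big. The pressure controls the first part and the weighted estimate controls the second.

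Section \ref{sys} introduces the maps and Section \ref{termo} their pressure. The results on the spectrum are stated in Section \ref{multi}, and their sharpness in Section \ref{sharp}. The last three sections contain the proofs.

\section{The dynamical systems}\label{sys}
Let $I_1,I_2,\dots$ be finitely or countably many disjoint open subintervals of $[0,1]$, let $I$ be their union, and let $T:I\to[0,1]$. The \emph{repeller} is $\Lambda=\bigcap_{k\ge0}T^{-k}I$, and we assume that it meets every $I_n$. Using open intervals discards only countably many points. By $T^k(V)$ we mean the image of the part of $V$ on which $T^k$ is defined. The \emph{itinerary} of $x\in\Lambda$ is the sequence of indices, or \emph{digits}, of the intervals visited by its orbit. Its first $k$ digits form the word $x|k$. Put
\[
\phi=\log|T'|,\quad S_k\phi=\log|(T^k)'|,\quad a_n=\inf_{I_n}\phi,\quad b_n=\sup_{I_n}\phi,\quad a=\inf_na_n .
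\]
Let $\E$ be the set of ergodic invariant probability measures $\mu$ on $\Lambda$ with entropy $h(\mu)>0$ and exponent $\chi(\mu)=\int\phi\,d\mu<\infty$.

\begin{defi}
We call $T$ an \emph{R-map} if the following hold.
\begin{enumerate}
\item[(R1)] Each $T|I_n$ extends to a $C^1$ diffeomorphism of $\overline{I_n}$ onto its image.
\item[(R2)] If there are infinitely many branches, then $\sum_ne^{-ta_n}<\infty$ for some $t>0$, and $b_n/a_n\to1$.
\item[(R3)] No open interval consists of points of $\Lambda$ with the same itinerary.
\item[(R4)] If an open interval $V$ meets $\Lambda$, then $\bigcup_{k\ge0}T^k(V)$ contains all but countably many points of $\Lambda$.
\item[(R5)] $\E\ne\emptyset$.
\end{enumerate}
\end{defi}

By (R2), $a_n\to\infty$, so $a$ is finite. For a word $w=w_0\dots w_{k-1}$ of length $|w|=k$, let $I_w=\bigcap_{j<k}T^{-j}I_{w_j}$ be its cylinder and $D_w=T^k(I_w)$ its image. For the empty word both are $(0,1)$. We call $w$ \emph{admissible} if $I_w$ meets $\Lambda$. Non-empty cylinders are open intervals, and
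\begin{equation}\label{concat}
I_v\subset D_u\quad\Longrightarrow\quad D_{uv}=D_v .
\end{equation}
Moreover,
\begin{equation}\label{decay}
\lim_{k\to\infty}\ \sup_{|w|=k}|I_w|=0 .
\end{equation}
Indeed, for $\eta>0$ the words with $|I_w|\ge\eta$ form a tree with finite levels. If it were infinite it would have an infinite path, contradicting (R3).

Let $\V_N$ be the finite set of non-empty admissible words whose length and digits are at most $N$. An interval is \emph{$N$-big} if it contains $I_v$ for some $v\in\V_N$, and a word $w$ is $N$-big if $D_w$ is. By \eqref{decay}, every open interval meeting $\Lambda$ is $N$-big for large $N$. Hence the sets
\[
B_N=\{n:T(I_n)\text{ is not $N$-big}\}
\]
decrease to the empty set.

\begin{defi}
The \emph{exponent of small images} of $T$ is
\[
s=\inf\Big\{t>0:\sum_{n\in B_N}e^{-ta_n}<\infty\text{ for some }N\Big\}.
\]
\end{defi}

It is finite by (R2). It vanishes if $T$ has \emph{big images}, that is, if some $B_N$ is empty. When $\Lambda$ is dense in $[0,1]$, this just means $\inf_n|T(I_n)|>0$. It also vanishes, whatever the images, if $a_n/\log n\to\infty$. We call $T$ \emph{Markov} if each $T(I_m)$ contains every $I_n$ that it meets. A branch is \emph{full} if its image is $(0,1)$.

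\subsection{Markov--R\'enyi maps}\label{MR}
The maps of \cite{io} have full branches, satisfy $|T'|\asymp n^\gamma$ on $I_n$ with $\gamma>1$, and have an iterate with $|(T^m)'|>1$ except at one point. They are R-maps with $s=0$. To see (R3), suppose that the points of an interval $V$ share an itinerary. The intervals $T^{mk}(V)$ have length at least $|V|$, so they lie in finitely many cylinders $I_w$ with $|w|=m$. By compactness, $T^m$ expands all of them by a fixed factor greater than one, which is impossible. Condition (R4) follows from \eqref{decay}, and a Bernoulli measure on two branches gives (R5).

\subsection{Maps with finitely many images}
For these maps, (R4) follows from ordinary topological transitivity.

\begin{prop}\label{finite}
Suppose that $T$ satisfies (R1) and (R3), and that there are only finitely many distinct intervals $T(I_n)$. Suppose also that for all open intervals $V,V'$ meeting $\Lambda$, some $T^k(V)$ meets $V'$. Then (R4) holds and $T$ has big images.
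\end{prop}

\begin{proof}
The second claim is clear. Let $O=\bigcup_kT^k(V)$, an open set. Mark a component of $O$ if it contains $V$, or if its closure contains an endpoint of some $T(I_n)$. Finitely many components are marked.

If a component $G$ lies in one $I_n$, then $T(G)$ lies in a single component, its successor. Otherwise each non-empty $G\cap I_n$ shares an endpoint with $I_n$, and so is mapped into a marked component. By (R3), every chain of successors ends. The marked components and their iterated successors therefore form a finite family, whose union is forward invariant and contains $V$. So $O$ has finitely many components. Since $\Lambda\subset\overline O$, the set $\Lambda\setminus O$ is finite.
\end{proof}

An example is Nakada's map $x\mapsto|1/x|-\lfloor|1/x|+1-\gamma\rfloor$ on $(\gamma-1,\gamma)$, for $0<\gamma\le1$. All but at most two branches are full, and (R3) follows as in Section \ref{MR}. The map is transitive, since it has an ergodic invariant measure equivalent to Lebesgue measure \cite{lm,kss}. After a translation it is therefore an R-map with $s=0$.

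\subsection{Generalised backward continued fractions}
For $0<\gamma<4$ let
\[
R_\gamma(x)=A(x)-\lfloor A(x)\rfloor,\qquad A(x)=\frac1{\gamma(1-x)} .
\]
This family was studied by Gr\"ochenig and Haas \cite{gh}, and $R_1$ is the R\'enyi map. The leftmost branch is in general not full, and it contracts near $0$ when $\gamma>1$. The other branches are full and $a_n\sim b_n\sim2\log n$. This gives (R1), (R2) and big images.

To check (R3), consider the positive polynomial $q(x)=\gamma x^2-\gamma x+1$, which satisfies $q\circ A=A'q$. Put $y=R_\gamma(x)$ and $j=\lfloor A(x)\rfloor$. In the metric $dx/q(x)$ the derivative of $R_\gamma$ is $q(y+j)/q(y)$. This is $1$ if $j=0$, and at least $1+2\gamma y$ if $j\ge1$. Since $A(x)-x=q(x)A(x)$ is bounded away from zero, every orbit has $j\ge1$ infinitely often. An interval with a single itinerary would thus grow without bound.

Consequently every open interval has an iterate containing a discontinuity. The next image contains an interval $(1-\eta,1)$, hence a full branch. This gives (R4), and (R5) follows as before. So every $R_\gamma$ is an R-map with $s=0$.

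\section{Thermodynamic formalism}\label{termo}
As in \cite{h2,jr}, the relevant pressure is the one seen by horseshoes. It can be defined by leaving out the measures of zero entropy.

\begin{defi}
The \emph{pressure function} of an R-map is
\[
P(t)=\sup\{h(\mu)-t\chi(\mu):\mu\in\E\}\in(-\infty,\infty].
\]
For $0<\alpha<\infty$ we define $F(\alpha)$ by \eqref{F}. We also put
\[
\alpha_-=\inf_{\E}\chi,\qquad\alpha_+=\sup_{\E}\chi,\qquad d=\sup_{\E}\frac h\chi,\qquad t^*=\inf\{t\ge0:P(t)<\infty\}.
\]
\end{defi}

\begin{prop}\label{press}
Let $T$ be an R-map.
\begin{enumerate}
\item Every $\mu\in\E$ satisfies $h(\mu)\le\chi(\mu)$. Hence $P$ is non-increasing, $P(d)\le0$, and $t^*\le d\le1$.
\item $F(\alpha)\ge0$ if $\alpha\in[\alpha_-,\alpha_+]$, and $F(\alpha)=-\infty$ otherwise.
\item If all branches are full, then $P(t)$ is also the supremum of $h-t\chi$ over all invariant measures of finite exponent.
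\end{enumerate}
\end{prop}

For $t\ge0$, Jensen's inequality gives $P(t)\le\log\sum_ne^{-ta_n}$. If at least two branches are full, Bernoulli measures give $P(t)\ge\log\sum e^{-tb_n}$, summed over the full branches. Thus $P(0)=\infty$ and $\alpha_+=\infty$ for Markov--R\'enyi maps, for Nakada's maps and for $R_\gamma$. In the last two cases $t^*=1/2$. For Markov--R\'enyi maps, part (3) shows that $P$ is the pressure used in \cite{io}.

\section{The Lyapunov spectrum}\label{multi}
Our main result is the following.

\begin{teo}\label{main}
Let $T$ be an R-map which has $s=0$ or is Markov, and let $0<\alpha<\infty$. If $\alpha\in[\alpha_-,\alpha_+]$, then $J(\alpha)\neq\emptyset$ and
\[
\dim_HJ(\alpha)=\dim_PJ(\alpha)=\frac1\alpha\inf_{t\in\mathbb R}\big(P(t)+t\alpha\big).
\]
Otherwise $\dim_PJ(\alpha)=0$.
\end{teo}

This applies to $R_\gamma$ and to Nakada's maps for all the parameters above. For Markov--R\'enyi maps it gives the formula of \cite{io} without using tempered distortion or H\"older regularity. For uniformly expanding Markov maps, the statement on Hausdorff dimension overlaps with \cite{ijt,ru}.

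With no condition on the images we have a two-sided estimate. Note that $J(\alpha)$ is empty for $\alpha<a$.

\begin{teo}\label{general}
Let $T$ be an R-map, and let $0<\alpha<\infty$ with $\alpha\ge a$. Then
\[
F(\alpha)\le\dim_HJ(\alpha)\le\dim_PJ(\alpha)\le\max\Big\{F(\alpha),\ s\Big(1-\frac a\alpha\Big)\Big\}.
\]
\end{teo}

The next theorem concerns the ends of the spectrum and the irregular set.

\begin{teo}\label{ends}
Let $T$ be an R-map with $s=0$.
\begin{enumerate}
\item $\dim_HJ(\infty)=\dim_H\{\overline\lambda=\infty\}=t^*$.
\item $\dim_H\{\overline\lambda>0\}=d$. If $\alpha_-<\alpha_+$, then also $\dim_H(J'\cap\{\overline\lambda>0\})=d$.
\item If $\alpha_-=0$, then $\dim_HJ(0)\ge d$.
\end{enumerate}
\end{teo}

\begin{rem}
For Markov--R\'enyi maps, Nakada's maps and $R_\gamma$ we have $\underline\lambda\ge0$ everywhere, so $\dim_HJ'=d$. If $d=\dim_H\Lambda$, a property called saturation in \cite{jt}, then the sets in (2) and (3) have full dimension. This is the form in which the corresponding results are stated in \cite{io}.
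\end{rem}

\section{Sharpness of the results}\label{sharp}
When $s>0$, orbits that never return to a big image can impose almost any spectrum.

\begin{teo}\label{flex}
Let $K\subset(\log2,\infty)$ be a non-degenerate compact interval, let $f:K\to[0,1]$ be upper semicontinuous, and let $\eps>0$. There is an R-map with affine branches and $a=\log2$ such that $F\le\eps$ on $(0,\infty)$,
\[
f\le L\le\max\{f,\eps\}\ \text{ on }K,\qquad\text{and}\qquad s=\max_{\alpha\in K}\frac{f(\alpha)}{1-a/\alpha}.
\]
\end{teo}

Given $\sigma>0$, take $f(\alpha)=\sigma(1-\alpha^{-1}\log2)$ on an interval $K$ where $f\le1$, and take $\eps<\min f$. Then $s=\sigma$, and $L(\alpha)=s(1-a/\alpha)>F(\alpha)$ throughout $K$. So the bound in Theorem \ref{general} is attained for every $s>0$. Since $\alpha f(\alpha)$ need not be concave in Theorem \ref{flex}, no other definition of pressure could make \eqref{F} valid for all R-maps.

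At the exponent zero, the inequality $L(0)\le d$ may fail even when $s=0$.

\begin{prop}\label{zero}
For every $\eps>0$ there is an R-map with three branches and $|T'|\ge1$ such that $d\le\eps$ and $J(0)$ has positive Lebesgue measure.
\end{prop}

\section{Proof of Proposition \ref{press}, thermodynamic formalism}
This section also contains the counting estimates on which the theorems rest. Throughout, $T$ is an R-map. The letter $C$ denotes constants that may change from line to line, but do not depend on the words being counted or on their lengths.

Put $c_n=a_n-a\ge0$. For a word $w$ of length $k$ and an integer $M$, let
\[
\|w\|=\sum_{i<k}(1+c_{w_i}),\qquad A_M(w)=\sum_{i:\,w_i>M}c_{w_i}.
\]
For every $x\in I_w$ we have
\begin{equation}\label{norm}
A_M(w)\le\|w\|-k\le S_k\phi(x)-ak .
\end{equation}

\begin{lema}\label{dist}
For every $\eps>0$ there is $C$ such that, if $|w|=k$ and $x,y\in I_w$, then
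\[
|S_k\phi(x)-S_k\phi(y)|\le\eps\|w\|+C,\qquad |I_w|\le Ce^{-S_k\phi(x)+\eps\|w\|}.
\]
\end{lema}

\begin{proof}
By (R2) there is $M$ with $b_n-a_n\le\eps(1+c_n)$ for $n>M$. By (R1) and \eqref{decay} there is $m$ such that $\phi$ varies by at most $\eps$ on $I_v$ whenever $|v|\ge m$ and $v_0\le M$. Hence $|\phi(T^ix)-\phi(T^iy)|\le\eps(1+c_{w_i})$, unless $i>k-m$ and $w_i\le M$. The exceptional terms contribute at most $m\max_{n\le M}(b_n-a_n)$. The second estimate follows from the first and the mean value theorem.
\end{proof}

\subsection{Words with small images}
An \emph{$N$-tail} of a word $u$ is a word $v$ such that $uv$ is admissible and no prefix of $uv$ longer than $u$ is $N$-big. Either word may be empty, and a word counts as a prefix of itself. The next lemma adapts Hofbauer's argument \cite{h1} to infinitely many branches.

\begin{lema}\label{tails}
Let $\tau>s$ and $\eps>0$. For every sufficiently large $M$ there are $N$ and $C$, with $B_N\subset(M,\infty)$, such that for all $u$, $l$ and $A$,
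\[
\#\{v:v\text{ is an $N$-tail of }u,\ |v|=l,\ A_M(v)\le A\}\le Ce^{\eps l+\tau A}.
\]
\end{lema}

\begin{proof}
Choose $m$ with $3^{1/m}\le e^\eps$ and put $\eta=3^{-m}/m$. Let $M$ be so large that $e^{-\tau c_n}\le\eta/3$ for $n>M$. Since $\tau>s$ and the sets $B_N$ decrease to the empty set, there is $N\ge\max\{m,M\}$ with
\[
B_N\subset(M,\infty),\qquad\sum_{n\in B_N}e^{-\tau c_n}\le\eta/3 .
\]
Give each word $v$ the weight $e^{-\tau A_M(v)}$. Weights multiply under concatenation. It suffices to show that the tails of $u$ of length $l$ have total weight at most $3^{m+l/m}$.

Consider first the one-digit tails $n$ of a word $w$. If $I_n\subset D_w$, then $D_{wn}=T(I_n)$, so $n\in B_N$. Otherwise $I_n$ contains an endpoint of $D_w$, which happens for at most two $n$. Thus the one-digit tails have total weight at most $3$, and those with $n>M$ have total weight at most $\eta$.

Now suppose that $w$ is not $N$-big, and consider its tails $v$ of length $m$. At most two of them have all digits at most $M$. Indeed, these words lie in $\V_N$, and their cylinders are disjoint intervals meeting $D_w$. If there were three, $D_w$ would contain the middle one. The tails with a digit greater than $M$ in a given position have total weight at most $3^{m-1}\eta$, by the previous paragraph. So the tails of length $m$ have total weight at most $2+m3^{m-1}\eta\le3$.

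Finally, split a non-empty tail of $u$ into its first digit, at most $l/m$ blocks of length $m$, and fewer than $m$ remaining digits. Each block follows a word that is not $N$-big. Multiplying the estimates gives the claim.
\end{proof}

\begin{lema}\label{typical}
Let $\mu\in\E$ and $0<\eps<h(\mu)$. There is $N$ with the following property. If $\mu(Y)>0$, then for infinitely many $j$ there are at least $e^{j(h(\mu)-\eps)}$ $N$-big words $w$ of length $j$ such that $I_w$ meets $Y$ and $|S_j\phi-j\chi(\mu)|\le\eps j$ on $I_w$.
\end{lema}

\begin{proof}
Write $h=h(\mu)$ and $\chi=\chi(\mu)$. With $t$ as in (R2), Jensen's inequality gives
\[
-\sum_n\mu(I_n)\log\mu(I_n)\le t\chi+\log\sum_ne^{-ta_n}<\infty .
\]
The partition $\{I_n\}$ generates by \eqref{decay}, so the Shannon--McMillan--Breiman theorem applies to it. Fix $\tau>s$ and $\delta>0$ with $(2+\tau)\delta<\eps$. Take $M$ and $N$ from Lemma \ref{tails} for $\tau$ and $\delta$, with $M$ so large that $\sum_{n>M}c_n\mu(I_n)<\delta$.

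By that theorem and the ergodic theorem, there are $C$ and a set $G\subset Y\cap\Lambda$ of positive measure such that, for all $x\in G$ and all $k$,
\[
\mu(I_{x|k})\le Ce^{-k(h-\delta)},\quad|S_k\phi(x)-k\chi|\le\delta k+C,\quad A_M(x|k)\le\delta k+C .
\]
For $j\ge1$ let $n_j$ be the number of $N$-big words of length $j$ whose cylinder meets $G$, and let $n_0=1$. The third inequality shows that $n_j$ is finite. Each word $x|k$ consists of its longest $N$-big prefix, or the empty word, followed by a tail. Lemma \ref{tails} therefore gives
\[
\mu(G)\le Ce^{-k(h-\delta)}e^{(1+\tau)\delta k}\sum_{j\le k}n_j .
\]
If $n_j<e^{j(h-\eps)}$ for all large $j$, the right side would tend to zero. So $n_j\ge e^{j(h-\eps)}$ infinitely often. The words counted by $n_j$ have $\|w\|\le Cj$ by \eqref{norm}. For large $j$, the estimate on all of $I_w$ then follows from Lemma \ref{dist}.
\end{proof}

\subsection{Loops}
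Given an open interval $U$, call a non-empty word $w$ a \emph{loop} if
\[
\overline{I_w}\subset U\subset D_w .
\]
By \eqref{concat}, a concatenation of loops is a loop. Along an infinite concatenation, each cylinder contains the closure of the next. So every infinite concatenation of loops is the itinerary of a unique point of $\Lambda$.

Applying (R4) to $D_v$, for an admissible word $v$, we see that
\begin{equation}\label{cover}
\Lambda\setminus\bigcup\{D_{v'}:v'\text{ is admissible and begins with }v\}\quad\text{is countable.}
\end{equation}

\begin{lema}\label{base}
There is an open interval $U$ which has two distinct loops $z_1,z_2$ of equal length, and such that every admissible word is a prefix of a word $z$ with $D_z\supset U$.
\end{lema}

\begin{proof}
Take $\mu\in\E$, and take $N$ from Lemma \ref{typical} with $\eps=h(\mu)/2$. Since $\mu$ has no atoms, \eqref{cover} provides a point $x_0$ in its support and, for each $v\in\V_N$, a word $v'$ beginning with $v$ such that $x_0\in D_{v'}$. Let $U=\bigcap_{v\in\V_N}D_{v'}$, and let $Y\subset U$ be a compact neighbourhood of $x_0$.

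By Lemma \ref{typical} and \eqref{decay}, for some $j$ there are more than $\#\V_N$ words $w$ of length $j$ that are $N$-big and satisfy $\overline{I_w}\subset U$. Two of them have images containing the same $I_v$, with $v\in\V_N$. Appending $v'$ to these two words gives $z_1$ and $z_2$.

The infinite concatenations of $z_1$ and $z_2$ give uncountably many points of $\Lambda$. Let $v$ be any admissible word. By \eqref{cover}, one of these points lies in $D_{v'}$ for some $v'$ beginning with $v$. By \eqref{decay}, $D_{v'}$ contains $I_w$ for some loop $w$. Then $z=v'w$ has $D_z=D_w\supset U$.
\end{proof}

We fix this $U$ from now on. Let $\U$ be the set of admissible words $u$ with $\overline{I_u}\subset U$. Two consequences will be used repeatedly.
\begin{enumerate}
\item[(U1)] The intervals $D_u$, $u\in\U$, cover all but countably many points of $\Lambda$.
\item[(U2)] For each $N$ there is a finite set of words $Z_N$ such that, for every $N$-big $w\in\U$, some $wz$ with $z\in Z_N$ is a loop.
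\end{enumerate}
The first is \eqref{cover} with $v=z_1$. For the second, apply Lemma \ref{base} to each word of $\V_N$.

\begin{lema}\label{big}
Let $P(t)<\infty$, $\eps>0$ and $N\ge1$. There is $C$ such that, for all $k$ and every choice of points $x_w\in I_w$,
\[
\sum_w\exp\big(-tS_k\phi(x_w)-\eps\|w\|\big)\le Ce^{kP(t)},
\]
where the sum is over the $N$-big words $w\in\U$ of length $k$.
\end{lema}

\begin{proof}
By (U2), it suffices to bound the sum $\Sigma$ over a non-empty finite set $W$ of such words, for which $wz$ is a loop with one fixed $z\in Z_N$. The loops $wzz_i$, with $w\in W$ and $i=1,2$, have a common length $q=k+O(1)$. Put $g_w=tS_k\phi(x_w)+\eps\|w\|$. By Lemma \ref{dist}, $tS_q\phi\le g_w+C$ on $I_{wzz_i}$.

Concatenate these loops independently, choosing $wzz_i$ with probability $e^{-g_w}/(2\Sigma)$. This gives a $T^q$-invariant Bernoulli measure $\nu$ on $\Lambda$ with entropy
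\[
H=\log(2\Sigma)+\frac1\Sigma\sum_{w\in W}g_we^{-g_w}\ge\log2 .
\]
The measure $\mu=\frac1q\sum_{i<q}T^i_*\nu$ lies in $\E$, with $qh(\mu)=H$ and $q\chi(\mu)=\int S_q\phi\,d\nu$. Hence
\[
qP(t)\ge H-t\int S_q\phi\,d\nu\ge\log(2\Sigma)-C .\qedhere
\]
\end{proof}

\subsection{Attainable pairs}
Call $(\alpha,h)\in\mathbb R^2$ \emph{attainable} if for every $\eps>0$ there is a non-empty finite set $W$ of loops, of a common length $q$, such that
\begin{equation}\label{att}
\#W\ge e^{q(h-\eps)},\qquad|S_q\phi-q\alpha|\le\eps q\ \text{ on $I_w$ for all }w\in W .
\end{equation}
Let $\A$ be the set of attainable pairs.

\begin{lema}\label{attain}
The set $\A$ is closed and convex, and lies in $\{h\le\alpha\}$. It contains $(\chi(\mu),h)$ whenever $\mu\in\E$ and $h\le h(\mu)$.
\end{lema}

\begin{proof}
Closedness is immediate. Let $W,W'$, of lengths $q,q'$, satisfy \eqref{att} for two pairs. The concatenations of $mq'$ words of $W$ with $(n-m)q$ words of $W'$ satisfy it for the convex combination with weight $m/n$. So $\A$ is convex.

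The concatenations of $m$ words of $W$ have disjoint cylinders, of length at least $|U|e^{-mq(\alpha+\eps)}$. Letting $m\to\infty$ gives $h-\eps\le\alpha+\eps$. So $h\le\alpha$.

Let $\mu\in\E$. By (U1) there are $u\in\U$ and a compact set $Y\subset D_u$ with $\mu(Y)>0$. For large $j$, the words $w$ given by Lemma \ref{typical} satisfy $I_w\subset D_u$. Thus $uw\in\U$ is $N$-big. By (U2), there is $z\in Z_N$ such that $uwz$ is a loop for at least $e^{j(h(\mu)-\eps)}/\#Z_N$ of them. The words $u$ and $z$ change lengths and Birkhoff sums by bounded amounts. For large $j$, these loops therefore give \eqref{att} for $(\chi(\mu),h(\mu))$, with $2\eps$ in place of $\eps$. Decreasing $h$ preserves \eqref{att}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{press}]
Part (1) follows from Lemma \ref{attain}.

The closed convex hull of the pairs $(\chi(\mu),h)$, with $\mu\in\E$ and $h\le h(\mu)$, lies in $\A$. It is the region under the graph of an upper semicontinuous concave function $g$, with $g(\alpha)\le\alpha$. This function is non-negative at the finite points of $[\alpha_-,\alpha_+]$ and equals $-\infty$ elsewhere. Also $\sup_\alpha(g(\alpha)-t\alpha)=P(t)$. Fenchel duality gives $g(\alpha)=\inf_t(P(t)+t\alpha)$. This proves (2), and shows moreover that
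\begin{equation}\label{dual}
(\alpha,\alpha F(\alpha))\in\A\qquad\text{for }\alpha\in[\alpha_-,\alpha_+]\cap(0,\infty).
\end{equation}

For (3) we may assume $P(t)<\infty$. If all branches are full, every word $z_1w$ lies in $\U$ and is $N$-big, for a fixed $N$. A single term of the sum in Lemma \ref{big} gives
\[
-tS_k\phi(x)\le kP(t)+\eps\|w\|+C\qquad(x\in I_w,\ |w|=k).
\]
Apply this to a typical point of an ergodic measure $\mu$ of finite exponent, use \eqref{norm}, and let $k\to\infty$ and $\eps\to0$. We get $-t\chi(\mu)\le P(t)$. The inequality extends to $\overline{I_w}$, so this also covers periodic orbits through endpoints, which \cite{io} allows. Hence ergodic measures of zero entropy do not increase the supremum. By ergodic decomposition, neither do non-ergodic measures.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{general} and \ref{ends}, multifractal spectrum}

\subsection{The lower bound}
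We use the following form of the mass distribution principle.

\begin{lema}\label{moran}
For each $n$, take $N_n$ disjoint open subintervals of $[0,1]$ of length at least $\rho_n$. Suppose that each interval of generation $n$ contains the closures of exactly $N_{n+1}/N_n$ intervals of generation $n+1$. If $\rho_n$ decreases to $0$ and $\log\rho_{n+1}/\log\rho_n\to1$, then the limit set has Hausdorff dimension at least $\liminf_n\log N_n/\log(1/\rho_n)$.
\end{lema}

\begin{proof}
Give mass $1/N_n$ to each interval of generation $n$. An interval with length in $[\rho_{n+1},\rho_n)$ meets at most two of them, so its mass is at most $2/N_n$. Now apply the mass distribution principle \cite[Chapter 4]{fa}.
\end{proof}

The next construction follows the concatenation method of \cite{gr,jr}.

\begin{lema}\label{lower}
Let $(\alpha_i,h_i)\in\A$, with $\alpha_i>0$ and $h_i\ge0$ for all $i\ge1$. There is a non-empty set $X\subset\Lambda$, whose itineraries are concatenations of loops, such that $\dim_HX\ge\liminf_ih_i/\alpha_i$ and
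\[
\underline\lambda(x)=\liminf_i\alpha_i,\qquad\overline\lambda(x)=\limsup_i\alpha_i\qquad(x\in X).
\]
\end{lema}

\begin{proof}
Let $W_i$ and $q_i$ satisfy \eqref{att} for $(\alpha_i,h_i)$ and $\eps_i=\min\{\alpha_i,1\}/i$. Let $\Phi_i$ bound $|\phi|$ on the finitely many branches used in $W_i$, and put $\Gamma_i=q_i(1+\alpha_i+\Phi_i)$. Choose integers $m_i$ recursively so that
\begin{equation}\label{mi}
\Gamma_{i+1}+\sum_{j<i}m_j\Gamma_j\le\eps_im_iq_i .
\end{equation}
Let $X$ consist of the points whose itinerary is made of $m_1$ words of $W_1$, then $m_2$ words of $W_2$, and so on.

Suppose that by time $k$ the words of $W_i$ have been completed, together with exactly $r<m_{i+1}$ words of $W_{i+1}$. By \eqref{att} and \eqref{mi}, as $i\to\infty$,
\[
k=(1+o(1))(m_iq_i+rq_{i+1}),\quad S_k\phi(x)=(1+o(1))(m_iq_i\alpha_i+rq_{i+1}\alpha_{i+1}).
\]
So $S_k\phi(x)/k$ is $1+o(1)$ times a convex combination of $\alpha_i$ and $\alpha_{i+1}$, and this combination is $\alpha_i$ when $r=0$. This gives the exponents.

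Suppose that the $j$-th word is taken from $W_{i(j)}$. The first $n$ words determine $N_n=\prod_{j\le n}\#W_{i(j)}$ cylinders. Their images contain $U$, so their lengths are at least
\[
\rho_n=|U|\exp\Big(-\sum_{j\le n}q_{i(j)}\big(\alpha_{i(j)}+\eps_{i(j)}\big)\Big).
\]
By \eqref{mi}, $\rho_n\to0$ and $\log\rho_{n+1}/\log\rho_n\to1$. Lemma \ref{moran} gives
\[
\dim_HX\ge\liminf_i\frac{h_i-\eps_i}{\alpha_i+\eps_i}=\liminf_i\frac{h_i}{\alpha_i}.\qedhere
\]
\end{proof}

Let $\alpha\in[\alpha_-,\alpha_+]\cap(0,\infty)$. By \eqref{dual} we may apply Lemma \ref{lower} to the constant sequence $(\alpha,\alpha F(\alpha))$. So $J(\alpha)\ne\emptyset$ and $\dim_HJ(\alpha)\ge F(\alpha)$. For other $\alpha$ we have $F(\alpha)=-\infty$. This proves the lower bounds in Theorems \ref{main} and \ref{general}.

\subsection{The upper bound}
The map $T^{|u|}:I_u\to D_u$ is Lipschitz and preserves $\underline\lambda$ and $\overline\lambda$. By (U1), it is therefore enough to prove upper bounds inside $I_u$, for a fixed $u\in\U$. Given $N$, we split each admissible word $w$ beginning with $u$ as
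\begin{equation}\label{split}
w=w'v,
\end{equation}
where $w'$ is the longest $N$-big prefix of length at least $|u|$, or $w'=u$ if there is none. Then $w'\in\U$, and $v$ is an $N$-tail of $w'$.

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
Let $0<\alpha<\infty$ with $\alpha\ge a$. Fix $t$ with $P(t)<\infty$, fix $\tau>s$, and let $\eps>0$ be small. The constants implied by $O(\eps)$ will depend only on $a,\alpha,t,\tau$. Take $M$ and $N$ from Lemma \ref{tails}, with $M$ so large that $c_n\ge\alpha-a+1$ for $n>M$. The set $J(\alpha)\cap I_u$ is covered by the sets
\[
E_p=\{x\in\Lambda\cap I_u:|S_k\phi(x)-k\alpha|\le\eps k+p\text{ for all }k\},\qquad p\in\mathbb N .
\]

Fix $p$. We count the words $w=x|k$ with $x\in E_p$. Split $w$ as in \eqref{split} and put $j=|w'|$. By \eqref{norm}, $\|w'\|\le(\alpha-a+2)j+p$. So, by Lemma \ref{big}, the number of possible $w'$ of length $j$ is at most
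\[
C\exp\big(j(P(t)+t\alpha+O(\eps))\big).
\]
Applying \eqref{norm} to $v$ and $T^jx$ gives
\begin{equation}\label{AM}
A_M(v)\le(\alpha-a)(k-j)+2\eps k+2p .
\end{equation}
By Lemma \ref{tails}, each $w'$ has at most $C\exp(\tau(\alpha-a)(k-j)+O(\eps)k)$ such tails. Summing over $j$, the number of words $w$ is at most
\[
Ck\,e^{k(Q+O(\eps))},\qquad Q=\max\{P(t)+t\alpha,\ \tau(\alpha-a)\}.
\]

By Lemma \ref{dist} and \eqref{norm}, their cylinders have length at most $Ce^{-k(\alpha-O(\eps))}$. They cover $E_p$ for every large $k$, so the upper box dimension of $E_p$ is at most $(Q+O(\eps))/(\alpha-O(\eps))$. Packing dimension is countably stable and is at most upper box dimension \cite[Chapter 3]{fa}. Letting $\eps\to0$, we obtain $\dim_PJ(\alpha)\le Q/\alpha$. Now take the infimum over $t$ and let $\tau\downarrow s$. This proves Theorem \ref{general}, and Theorem \ref{main} when $s=0$.

If $T$ is Markov, an admissible word with last digit $n$ has image $T(I_n)$. So all digits of $v$ lie in $B_N\subset(M,\infty)$, and $A_M(v)\ge(\alpha-a+1)(k-j)$. Together with \eqref{AM}, this gives $k-j\le2\eps k+2p$. Each $w'$ then has at most $Ce^{O(\eps)k}$ tails, and we may take $Q=\max\{P(t)+t\alpha,0\}$. This completes the proof of Theorem \ref{main}.
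\end{proof}

\subsection{The ends of the spectrum and the irregular set}

\begin{lema}\label{limsup}
Suppose that $s=0$. If $t\ge0$, $P(t)<\infty$ and $\beta>0$, then
\[
\dim_H\{\overline\lambda>\beta\}\le\theta:=t+\frac{\max\{P(t),0\}}\beta .
\]
\end{lema}

\begin{proof}
Fix a small $\eps>0$, and take $M,N$ from Lemma \ref{tails} with $\tau=\eps$. The constants in $O(\eps)$ now depend only on $a$ and $\beta$.

Let $x\in\Lambda\cap I_u$ have $\overline\lambda(x)>\beta$. The sequence $S_k\phi(x)-\beta k$ is unbounded above, so it exceeds all its earlier values at infinitely many times $k\ge|u|$. For such a $k$ put $n=\lceil S_k\phi(x)\rceil$. Then
\[
k\le\frac n\beta,\qquad S_j\phi(x)\le n\ \text{ for }j\le k,\qquad\big\|x|k\big\|\le\Big(1+\frac{1+|a|}\beta\Big)n .
\]
Let $\mathcal W_n$ be the set of all words $x|k$ that arise in this way for a given $n$, and split them as in \eqref{split}. By Lemma \ref{big}, there are at most $C\exp(tn+jP(t)+O(\eps)n)$ possible prefixes of length $j$. By Lemma \ref{tails}, each has at most $Ce^{O(\eps)n}$ possible tails of a given length. Hence
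\[
\#\mathcal W_n\le Cn^2e^{n(\theta+O(\eps))}.
\]
By Lemma \ref{dist}, the corresponding cylinders have length at most $Ce^{-n(1-O(\eps))}$. Each $x$ as above lies in one of them for infinitely many $n$. So these points form a set of Hausdorff dimension at most $(\theta+O(\eps))/(1-O(\eps))$. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ends}]
(1) Lemma \ref{limsup}, with $t>t^*$ and $\beta\to\infty$, gives $\dim_H\{\overline\lambda=\infty\}\le t^*$. If $0<t<t^*$, then $P(t)=\infty$, so there are $\mu_i\in\E$ with $h(\mu_i)-t\chi(\mu_i)\to\infty$. Thus $\chi(\mu_i)\ge h(\mu_i)\to\infty$, and $h(\mu_i)/\chi(\mu_i)>t$ for large $i$. Lemmas \ref{attain} and \ref{lower} give $\dim_HJ(\infty)\ge t$.

(2) Lemma \ref{limsup} with $t=d$ gives $\dim_H\{\overline\lambda>1/m\}\le d$ for every $m$. Conversely, Lemma \ref{lower} gives $\dim_HJ(\chi(\mu))\ge h(\mu)/\chi(\mu)$ for every $\mu\in\E$. If $\alpha_-<\alpha_+$, choose $\nu\in\E$ with $\chi(\nu)\ne\chi(\mu)$. For $0<\eta<1$, apply Lemma \ref{lower} to the sequence that alternates between
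\[
\big(\chi(\mu),h(\mu)\big)\quad\text{and}\quad(1-\eta)\big(\chi(\mu),h(\mu)\big)+\eta\big(\chi(\nu),h(\nu)\big).
\]
The resulting set lies in $J'\cap\{\overline\lambda>0\}$. As $\eta\to0$, the lower bound for its dimension tends to $h(\mu)/\chi(\mu)$.

(3) If $\alpha_-=0$, then $(0,0)\in\A$ by Lemma \ref{attain}. For $\mu\in\E$, the pairs $\frac1i(\chi(\mu),h(\mu))$ are then attainable by convexity. Lemma \ref{lower} gives $\dim_HJ(0)\ge h(\mu)/\chi(\mu)$.
\end{proof}

\section{Proof of Theorem \ref{flex} and Proposition \ref{zero}, sharpness}

\subsection{Prescribing the spectrum}
As in \cite{ijt}, the mechanism is transience. Here the transient orbits descend a binary tree whose ends correspond to the points of $K$.

\begin{proof}[Proof of Theorem \ref{flex}]
For $j\ge1$, divide $K$ into $2^j$ equal closed intervals, the \emph{nodes} of generation $j$. For a node $Q$ put $\beta_Q=\min Q$ and $\theta_Q=\max_Qf$. Choose disjoint open intervals $H_Q\subset(1/2,1)$, with $|H_Q|=4^{-j}/2$ in generation $j$. This is possible because these lengths add up to $1/2$.

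Let $T(x)=2x$ on $I_1=(0,1/2)$. For a node $Q$ of generation $j$, place the following disjoint branches with their closures inside $H_Q$.
\begin{itemize}
\item For each of the two halves $Q'$ of $Q$, take $n_Q=\lceil e^{\theta_Q\beta_Qj^2}\rceil$ \emph{descending} branches. Each has length $\frac18e^{-\beta_Qj^2}|H_Q|$ and is mapped affinely onto $2^{1-j^2}H_{Q'}$.
\item Take one \emph{exit} branch of length $\delta_j\le|H_Q|/4$, mapped affinely onto $(0,1)$.
\end{itemize}
These branches occupy at most three quarters of $H_Q$. A descending branch has slope $4(e^{\beta_Q}/2)^{j^2}$. It is followed by $j^2-1$ doublings, so $T^{j^2}$ maps it onto $H_{Q'}$ with slope $2e^{\beta_Qj^2}$.

\emph{The hypotheses.} The least slope is $2$, so $a=\log2$ and (R3) holds. The image of an admissible word is $(0,1)$ or some $2^{-i}H_Q$, so the word can be continued through a whole exit branch. This gives (R4). Two full branches give (R5). The contribution of the descending branches to $\sum e^{-ta_n}$ is comparable to
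\[
\sum_j\ \sum_{Q\text{ of generation }j}\exp\Big(j^2\big(\theta_Q\beta_Q-t(\beta_Q-a)\big)\Big).
\]
The maximum of $\theta_Q\beta_Q/(\beta_Q-a)$ over generation $j$ tends to $\sigma:=\max_Kf(\alpha)/(1-a/\alpha)$. So the series converges for $t>\sigma$ and diverges for $t<\sigma$. The exit branches contribute a finite amount for $t\ge1$. Hence (R2) holds. For each $N$ only finitely many descending branches have an $N$-big image, and all other branches are full. Thus $s=\sigma$.

\emph{Orbits that exit infinitely often.} Let $\Omega\subset\Lambda$ be the set of these points. Their itineraries are concatenations of admissible words whose only exit digit is the last one. The cylinder of each such word is mapped affinely onto $(0,1)$.

Each descent raises the generation by one. So a word of this kind whose exit has generation $j$ consists of $m\ge0$ digits $1$, followed by one of finitely many words. The number $p_j$ of the latter does not depend on $(\delta_i)$. The cylinder has length at most $2^{-m}\delta_j$. Choose the $\delta_j$ so small that
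\[
\sum_{m\ge0}\sum_{j\ge1}p_j(2^{-m}\delta_j)^\eps<1 .
\]
Covering $\Omega$ by the cylinders of $n$-fold concatenations, we get $\dim_H\Omega\le\eps$.

\emph{The other orbits.} No orbit stays in $I_1$ for ever. So a point of $\Lambda\setminus\Omega$ eventually descends along a sequence of nodes $Q_{j_0}\supset Q_{j_0+1}\supset\cdots$, which shrinks to some $\alpha\in K$. We have $\beta_{Q_j}\to\alpha$, and $\theta_{Q_j}\to f(\alpha)$ by upper semicontinuity. The descent from $Q_j$ takes time $j^2=o(\sum_{i\le j}i^2)$ and expands by $2e^{\beta_{Q_j}j^2}$. Hence the point has exponent $\alpha$.

Consider the points of $H_{Q_{j_0}}$ that follow this sequence as far as $Q_{j+1}$. They form $N_j=\prod_{i=j_0}^jn_{Q_i}$ intervals of a common length $\rho_j$, where
\[
\log N_j=\big(\alpha f(\alpha)+o(1)\big)\sum_{i\le j}i^2,\qquad\log\frac1{\rho_j}=\big(\alpha+o(1)\big)\sum_{i\le j}i^2 .
\]
These covers and Lemma \ref{moran} show that the limit set has dimension $f(\alpha)$. For each $\alpha\in K$, the set of sequences of nodes shrinking to $\alpha$ is non-empty and countable. The set $J(\alpha)\setminus\Omega$ is the union of the corresponding limit sets and their preimages. So its dimension is $f(\alpha)$, and $f\le L\le\max\{f,\eps\}$ on $K$.

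Finally, $|D_{x|k}|\to0$ for $x\in\Lambda\setminus\Omega$, whereas the image of a loop contains $U$. The sets of Lemma \ref{lower} therefore lie in $\Omega$. By \eqref{dual}, $F\le\eps$.
\end{proof}

\subsection{The exponent zero}
We use a one-sided version of Denjoy's construction.

\begin{proof}[Proof of Proposition \ref{zero}]
Regard an irrational rotation as a map of $[0,1]$ with a discontinuity $y_0$, and let $y_k$ be the $k$-th preimage of $y_0$. Let $\ell_k=ce^{-\sqrt k}$ for $k\ge0$, with $\sum\ell_k=1/2$. Shrink $[0,1]$ by one half, and insert at each $y_k$ a closed interval $G_k$ of length $\ell_k$. The result is again $[0,1]$, and $Y=(0,1)\setminus\bigcup G_k$ has measure $1/2$.

Let $I_1,I_2$ be the components of $(0,1)\setminus G_0$. On them, let $T$ act as the rotation on $Y$ and map $G_k$ increasingly onto $G_{k-1}$. Put $r_k=\ell_{k-1}/\ell_k$. We take $T'$ continuous on $G_k$, with values in $[1,2r_k-1]$. We require it to equal $1$ at the endpoints, to equal $r_k$ on the middle half, and to have mean $r_k$ on each outer quarter. Since $T$ preserves Lebesgue measure on $Y$ and $r_k\to1$, both branches are $C^1$ up to their endpoints, with $T'=1$ on $Y$. Thus $Y\subset J(0)$. Let $I_3$ be an interval of length $\delta$ in the middle half of $G_0$, mapped affinely onto $(0,1)$.

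Let $V$ be an open interval meeting $\Lambda$. If it lies in no $G_k$, then it contains one, so some image of $V$ contains $(0,1)$. If $V\subset G_k$, then $T^k(V)$ meets $I_3$. Either $T^{k+1}(V)$ has $0$ or $1$ as an endpoint, and so lies in no $G_i$, or it is at least $1/\delta$ times longer than $V$. The latter can happen only finitely often. This proves (R3) and (R4).

The points that visit $I_3$ infinitely often lie in the limit set of a family of affine contractions, with ratios $\delta\ell_k/\ell_0$ for $k\ge0$. Two of these contractions give (R5). Choose $\delta$ so that $\sum_k(\delta\ell_k/\ell_0)^\eps<1$. Then the limit set has dimension at most $\eps$. Every other point of $\Lambda$ eventually lands in $Y$ and has exponent zero. By Theorem \ref{ends}, $d=\dim_H\{\overline\lambda>0\}\le\eps$.
\end{proof}

\end{document}
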